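\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\begin{document}

\begin{center}
{\Large A short proof that the dual and decomposition norms\\ coincide in Lorentz spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract:} {\small Barza, Kolyada and Soria showed that the decomposition norm and the dual norm of $L^{p,s}(R,\mu)$ are equal for $1<p<\infty$ and $1\le s\le\infty$. We give a short proof in this whole range, with no level functions, discretization or combinatorial lemma. For $s<\infty$ a known duality argument suffices. For $s=\infty$, where that argument fails, we subtract from the function a small multiple of a rearrangement of $t^{-1/p}$ and estimate the remainder by the concavity of $t^{1/p'}$. We also derive the best constant in the triangle inequality from one explicit test function.}

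\section{Introduction}

\noindent
Let $1<p<\infty$ and $1\le s\le\infty$, and let $f^*$ denote the non-increasing rearrangement of $f$. The Lorentz space $L^{p,s}=L^{p,s}(R,\mu)$ is defined by the finiteness of
$$
\|f\|_{p,s}=\bigg(\int_0^\infty (t^{1/p}f^*(t))^s\,\frac{dt}{t}\bigg)^{1/s},
\qquad \|f\|_{p,\infty}=\sup_{t>0}t^{1/p}f^*(t).
$$
It has been known since Lorentz \cite{Lo} that this functional violates the triangle inequality when $s>p$. Two natural substitutes are the {\it decomposition norm}
$$
\|f\|_{(p,s)}=\inf\bigg\{\sum_{k=1}^N\|f_k\|_{p,s}:\ N\in\mathbb N,\ f=\sum_{k=1}^Nf_k\bigg\}
$$
and the {\it dual norm}
$$
\|f\|'_{p,s}=\sup\bigg\{\int_Rfg\,d\mu:\ \|g\|_{p',s'}=1\bigg\},
$$
where $p'$ and $s'$ are the conjugate exponents.
\medskip

The main theorem of Barza, Kolyada and Soria \cite[Theorem 5.2]{BKS} says that these two norms are equal. Their proof expresses the dual norm through the level function of Halperin and Lorentz. It then discretizes both $f$ and its level function, and builds a decomposition from a lemma on permuting the entries of a matrix.
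\medskip

For $s<\infty$ a shorter way is known. The decomposition norm is the norm of the Banach envelope, and every bounded functional on $L^{p,s}$ is an integral, so the Hahn--Banach theorem applies. Kami\'nska and Raynaud \cite{KR1,KR2} argue in this way for much wider classes of order continuous spaces (see also \cite[Section 2.4]{CRS}). For finite $s$ we follow the same idea, in a form that needs only the Riesz theorem for $L^p$.
\medskip

The difficulty therefore lies in the case $s=\infty$. The space $L^{p,\infty}$ has functionals which are not integrals, and a function in it need not be the limit of its truncations (this also affects one step of \cite{BKS}; see Remark~\ref{fatou}). On an interval, this case can be deduced from the theorems on closed convex hulls of rearrangements due to Braverman and Mekler \cite{BM}, Sukochev and Zanin \cite{SZ}, and Kalton, Sukochev and Zanin \cite[Theorem 4.1]{KSZ}. Those theorems are far more general, and their proofs are long.
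\medskip

Our contribution is to replace these constructions by one elementary estimate (Lemma~\ref{step}). Roughly speaking, it says that by subtracting a function of quasi-norm $\e$ one can lower the dual norm from $1$ to $1-\e+o(\e)$, uniformly in $f$. The theorem then follows by absorbing the remainder, a form of the successive approximation used for the open mapping theorem. The proof of the estimate passes from two sets to their union and intersection, a device familiar from the theory of submodular functions.
\medskip

Section 2 lists the textbook facts that we use, and Section 3 contains two simple observations on the dual norm. The equality of the norms is Theorem~\ref{Main} in Section 4. Section 5, which is not needed for that theorem, recovers the sharp constants of \cite{BKS}.
\medskip

In what follows, $\mu$ is a nonzero, $\sigma$-finite and nonatomic measure on $R$, functions are real-valued, and $1<p<\infty$.

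\section{Auxiliary facts}

\noindent
We take three standard results from \cite{BS}. The first is the Hardy--Littlewood inequality \cite[Ch.~2, Theorem 2.2]{BS}, which we combine with H\"older's inequality on $(0,\infty)$:
\begin{equation}\label{holder}
\int_R|fg|\,d\mu\le\int_0^\infty f^*(t)g^*(t)\,dt\le\|f\|_{p,s}\|g\|_{p',s'}.
\end{equation}
The second is the continuous inclusion $L^{p,r}\subset L^{p,s}$ for $r\le s$ \cite[Ch.~4, Proposition 4.2]{BS}; recall that $L^{p,p}=L^p$. The third is Ryff's theorem \cite[Ch.~2, Corollary 7.6]{BS}, which applies to every $f\in L^{p,s}$.

\begin{lem}[Ryff]\label{ryff}
Let $f$ be measurable, with $f^*(t)\to0$ as $t\to\infty$, and let $S=\{f\ne0\}$. There is a measure preserving map $\sigma:S\to(0,\mu(S))$ such that $|f|=f^*\circ\sigma$ almost everywhere on $S$.
\end{lem}

Functions of the form $\psi\circ\sigma$ will be extended by zero outside $S$. If $\psi\ge0$ is non-increasing, then $(\psi\circ\sigma)^*=\psi\chi_{(0,\mu(S))}$ almost everywhere.

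\begin{lem}\label{easy}
The functionals $\|\cdot\|'_{p,s}$ and $\|\cdot\|_{(p,s)}$ are homogeneous and subadditive on $L^{p,s}$, and
\begin{equation}\label{chain}
\|f\|'_{p,s}\le\|f\|_{(p,s)}\le\|f\|_{p,s}.
\end{equation}
Moreover, $|u|\le|f|$ implies $\|u\|_{(p,s)}\le\|f\|_{(p,s)}$.
\end{lem}

\begin{proof}
Homogeneity, subadditivity and the second inequality in (\ref{chain}) are clear from the definitions. For the first inequality, apply (\ref{holder}) to each term of a decomposition of $f$. For the last assertion, multiply each term by $u/f$, taken as $0$ where $f=0$.
\end{proof}

\section{The dual norm}

\noindent
The next lemma is the classical converse of H\"older's inequality. We include its proof.

\begin{lem}\label{converse}
Let $1<q<\infty$, $1\le r\le q$ and $g\in L^q$. If
$$
\int_Rgh\,d\mu\le C\|h\|_{q',r'}\quad\text{for all } h\in L^{q'},
$$
then $\|g\|_{q,r}\le C$.
\end{lem}

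\begin{proof}
Assume that $g\neq0$, and take $S$ and $\sigma$ from Lemma~\ref{ryff} applied to $g$. Since $r\le q$, the function $\psi(t)=g^*(t)^{r-1}t^{r/q-1}$ is non-increasing on $(0,\mu(S))$. Put
$$
\psi_n=\min(\psi,n)\chi_{(0,n)},\qquad h_n=(\sign g)\,\psi_n\circ\sigma\in L^{q'},
$$
$$
J_n=\int_Rgh_n\,d\mu=\int_0^{\mu(S)}g^*(t)\psi_n(t)\,dt\in(0,\infty).
$$
If $r>1$, then $\psi_n(t)^{r'-1}t^{r'/q'-1}\le\psi(t)^{r'-1}t^{r'/q'-1}=g^*(t)$, and so $\|h_n\|_{q',r'}^{r'}\le J_n$. If $r=1$, then $\|h_n\|_{q',\infty}\le1$. In both cases the hypothesis gives $J_n\le CJ_n^{1/r'}$, that is, $J_n\le C^r$. By monotone convergence, $J_n\to\|g\|_{q,r}^r$.
\end{proof}\medskip

For $s=\infty$ it will be enough to test against characteristic functions. Set
$$
W(t)=\int_0^tu^{-1/p}\,du=p't^{1/p'},\qquad
M(f)=\sup_{0<\mu(E)<\infty}\frac1{W(\mu(E))}\int_E|f|\,d\mu .
$$

\begin{lem}\label{marc}
For every $f\in L^{p,\infty}$,
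\begin{equation}\label{M}
M(f)\le\|f\|'_{p,\infty}\qquad\text{and}\qquad\|f\|_{p,\infty}\le p'M(f).
\end{equation}
\end{lem}

\begin{proof}
The first inequality holds because $\|g\|_{p',1}=W(\mu(E))$ whenever $|g|=\chi_E$. For the second, Lemma~\ref{ryff} gives, for $0<t<\mu(S)$,
\[
tf^*(t)\le\int_{\{\sigma<t\}}|f|\,d\mu\le p't^{1/p'}M(f).\qedhere
\]
\end{proof}

\section{The decomposition norm}

\noindent
We come to the key estimate. Let $h$ be a copy of $t^{-1/p}$ arranged in the same order as $f$. Given a set $E$, we compare it with a set $A$ of the same measure on which $f$ is largest. If $E$ is close to $A$, then subtracting $\e h$ lowers $\int_Ef\,d\mu$ by almost $\e W(\mu(E))$. If not, then this integral is already well below $W(\mu(E))$, because $W$ is strictly concave.

\begin{lem}\label{step}
Let $f\in L^{p,\infty}$, $f\ge0$ and $M(f)\le1$. There is a function $h\ge0$ with $\|h\|_{p,\infty}\le1$ such that, for $0<\e<1$,
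\begin{equation}\label{step0}
M\big((f-\e h)_+\big)\le1-\e+\e\,\omega(\e),\qquad\omega(\e)=(2pp'\e)^{1/(2p')}.
\end{equation}
\end{lem}

\begin{proof}
Take $S$ and $\sigma$ from Lemma~\ref{ryff}, and let $h=\sigma^{-1/p}$ on $S$ and $h=0$ elsewhere. Then $h^*(t)\le t^{-1/p}$. Write $a=1/p'$ and $\kappa=a(1-a)/2$, so that $\omega(\e)=(\e/\kappa)^{a/2}$.

Let $E\subset S$ have measure $t\in(0,\infty)$. The set $A=\{\sigma<t\}$ also has measure $t$. Define $\delta\in[0,1]$ by $\mu(A\setminus E)=\delta t$. Then
$$
\mu(A\cup E)=(1+\delta)t,\qquad\mu(A\cap E)=(1-\delta)t.
$$
By (\ref{holder}), $\int_Ef\,d\mu\le\int_0^tf^*(u)\,du=\int_Af\,d\mu$. Since $\chi_A+\chi_E=\chi_{A\cup E}+\chi_{A\cap E}$ and $M(f)\le1$, it follows that
\begin{equation}\label{step1}
\begin{aligned}
\int_Ef\,d\mu&\le\frac12\bigg(\int_{A\cup E}f\,d\mu+\int_{A\cap E}f\,d\mu\bigg)\\
&\le\frac{(1+\delta)^a+(1-\delta)^a}2\,W(t)\le(1-\kappa\delta^2)W(t).
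\end{aligned}
\end{equation}
The last inequality comes from the binomial series, in which $\binom a2=-\kappa$ and $\binom a{2k}<0$ for all $k\ge1$. On the other hand, by (\ref{holder}) again,
\begin{equation}\label{step2}
\int_Eh\,d\mu\ge\int_Ah\,d\mu-\int_{A\setminus E}h\,d\mu\ge W(t)-W(\delta t)=(1-\delta^a)W(t).
\end{equation}
If $\kappa\delta^2\ge\e$, then $\e\delta^a-\kappa\delta^2\le0$; otherwise $\delta^a\le\omega(\e)$. In either case, (\ref{step1}) and (\ref{step2}) give
$$
\int_E(f-\e h)\,d\mu\le(1-\e+\e\delta^a-\kappa\delta^2)W(t)\le\big(1-\e+\e\,\omega(\e)\big)W(t).
$$
Given any set $F\subset R$ of finite measure, apply this to $E=F\cap\{f>\e h\}\subset S$ (there is nothing to prove if $\mu(E)=0$). Since $W(\mu(E))\le W(\mu(F))$, we obtain (\ref{step0}).
\end{proof}

\begin{teo}[Barza, Kolyada and Soria]\label{Main}
If $1<p<\infty$ and $1\le s\le\infty$, then every $f\in L^{p,s}(R,\mu)$ satisfies
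$$
\|f\|'_{p,s}=\|f\|_{(p,s)}.
$$
\end{teo}

\begin{proof}
By (\ref{chain}), we only have to show that
\begin{equation}\label{goal}
\|f\|_{(p,s)}\le\|f\|'_{p,s}.
\end{equation}

{\it The case $s\le p$.} Lemma~\ref{converse}, with $g=f$ and $(q,r)=(p,s)$, gives $\|f\|_{p,s}\le\|f\|'_{p,s}$. This implies (\ref{goal}).
\smallskip

{\it The case $p<s<\infty$.} Suppose first that $f\in L^p$. By the Hahn--Banach theorem there is a linear functional $\Lambda$ on $L^p$ such that
$$
\Lambda f=\|f\|_{(p,s)},\qquad|\Lambda h|\le\|h\|_{(p,s)}\le\|h\|_{p,s}\quad(h\in L^p).
$$
The inclusion $L^p\subset L^{p,s}$ is continuous, so $\Lambda$ is bounded on $L^p$ and $\Lambda h=\int_Rgh\,d\mu$ for some $g\in L^{p'}$. Since $s'<p'$, Lemma~\ref{converse} yields $\|g\|_{p',s'}\le1$. Hence $\|f\|_{(p,s)}=\int_Rfg\,d\mu\le\|f\|'_{p,s}$.

For general $f\in L^{p,s}$, let $f_n=f\chi_{\{1/n<|f|\le n\}}\in L^p$. We have $(f-f_n)^*\le f^*$, and $(f-f_n)^*(t)\le1/n$ as soon as $n\ge f^*(t)$. By dominated convergence, $\|f-f_n\|_{p,s}\to0$. By Lemma~\ref{easy}, inequality (\ref{goal}) passes from $f_n$ to $f$.
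\smallskip

{\it The case $s=\infty$.} Let $K$ be the least constant such that
$$
\|f\|_{(p,\infty)}\le KM(f)\quad\text{for all } f\in L^{p,\infty}.
$$
By (\ref{chain}) and (\ref{M}), $K\le p'<\infty$. Let $M(f)\le1$ and $0<\e<1$, and apply Lemma~\ref{step} to $|f|$. Since $|f|\le\e h+(|f|-\e h)_+$, Lemma~\ref{easy} gives
$$
\|f\|_{(p,\infty)}\le\e+K\big(1-\e+\e\,\omega(\e)\big).
$$
The supremum of the left-hand side over all such $f$ is $K$. Subtracting $K(1-\e)$ and dividing by $\e$, we get $K\le1+K\omega(\e)$. Letting $\e\to0$ shows that $K\le1$. Thus $\|f\|_{(p,\infty)}\le M(f)\le\|f\|'_{p,\infty}$ for every $f\in L^{p,\infty}$.
\end{proof}

\begin{rem}\label{fatou}
The proof in \cite{BKS} reduces to bounded functions of bounded support by means of Lemma 2.7(3) of that paper: if $0\le g_n\uparrow f$, then $\|g_n\|_{(p,s)}\to\|f\|_{(p,s)}$. In the arXiv version this is deduced from $\|f-g_n\|_{p,s}\to0$, which can fail for $s=\infty$. Indeed, if $f(t)=t^{-1/p}$ on $(0,\infty)$, then $\|f-g\|_{p,\infty}\ge1$ for every bounded $g$. The statement itself remains true for $s=\infty$. We have just shown that $\|\cdot\|_{(p,\infty)}=M$, and $M(g_n)\uparrow M(f)$ by monotone convergence.
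\end{rem}

\section{The triangle inequality}

\noindent
The two results of this section are also due to Barza, Kolyada and Soria \cite[Theorems 4.4 and 6.1]{BKS}, who prove the upper bounds with level functions. For related constants with general monotone weights, see \cite{BaS,KP}. We use instead the familiar representation of a non-increasing function as the tail of a measure. Let
$$
c_{p,s}=\Big(\frac ps\Big)^{1/s}\Big(\frac{p'}{s'}\Big)^{1/s'},
$$
where the first factor is read as $1$ when $s=\infty$.

\begin{teo}\label{sharp}
For $1<p<s\le\infty$ and $f\in L^{p,s}$,
\begin{equation}\label{sharp1}
\|f\|_{p,s}\le c_{p,s}\|f\|'_{p,s}.
\end{equation}
Equality holds for $f=\chi_E$ whenever $0<\mu(E)<\infty$.
\end{teo}

\begin{proof}
For $s=\infty$, inequality (\ref{sharp1}) is contained in (\ref{M}). Let $s<\infty$ and $f\ne0$. Since $f^*$ is right-continuous and decreases to zero, there is a positive measure $\nu$ on $(0,\infty)$ with $\nu((t,\infty))=f^*(t)^s$ for all $t>0$. Put
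$$
I=\int_{(0,\infty)}u^{s/p}\,d\nu(u),\qquad
\gamma(t)=\bigg(\int_{(t,\infty)}u^{s/p-s'/p'}\,d\nu(u)\bigg)^{1/s'}.
$$
The function $\gamma$ is non-increasing and vanishes where $f^*$ does. Let $g=(\sign f)\,\gamma\circ\sigma$, with $\sigma$ as in Lemma~\ref{ryff}. By Fubini's theorem,
$$
\|f\|_{p,s}^s=\frac ps\,I,\qquad\|g\|_{p',s'}^{s'}=\frac{p'}{s'}\,I.
$$
In particular, $0<I<\infty$. Since $s/p-s'/p'=(s/p-1)s'$, H\"older's inequality for $\nu$ gives
$$
f^*(t)\gamma(t)\ge\int_{(t,\infty)}u^{s/p-1}\,d\nu(u).
$$
Integrating in $t$, we find that
$$
\int_Rfg\,d\mu\ge I=c_{p,s}^{-1}\|f\|_{p,s}\|g\|_{p',s'},
$$
which proves (\ref{sharp1}).

For the case of equality we use, as in \cite{BKS}, Chebyshev's inequality for two non-increasing functions. Let $p<s\le\infty$, $m=\mu(E)$ and $\|g\|_{p',s'}=1$. By (\ref{holder}) and the inequalities of Jensen and Chebyshev,
$$
\bigg(\frac1m\int_E|g|\,d\mu\bigg)^{s'}\le\frac1m\int_0^mg^*(t)^{s'}dt
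\le\frac{\int_0^mg^*(t)^{s'}t^{s'/p'-1}\,dt}{\int_0^mt^{s'/p'-1}\,dt}\le\frac{s'}{p'}\,m^{-s'/p'}.
$$
Therefore $\|\chi_E\|'_{p,s}\le(s'/p')^{1/s'}m^{1/p}=c_{p,s}^{-1}\|\chi_E\|_{p,s}$.
\end{proof}

\begin{teo}\label{triangle}
For $1<p<s\le\infty$, the number $c_{p,s}$ is the least constant $c$ such that
\begin{equation}\label{tri}
\bigg\|\sum_{k=1}^Nf_k\bigg\|_{p,s}\le c\sum_{k=1}^N\|f_k\|_{p,s}
\end{equation}
for all $N$ and all $f_1,\dots,f_N\in L^{p,s}(R,\mu)$.
\end{teo}

\begin{proof}
Inequality (\ref{tri}) says precisely that $\|f\|_{p,s}\le c\|f\|_{(p,s)}$ for all $f\in L^{p,s}$. It remains to apply Theorems~\ref{Main} and~\ref{sharp}.
\end{proof}

\end{document}
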